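\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{nolistsep,leftmargin=*}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\opt}{\mathsf{opt}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\Build}{\mathsf{Build}}
\newcommand{\In}{\mathsf{In}}
\newcommand{\Out}{\mathsf{Out}}
\newcommand{\pr}{\mathsf{Pr}}
\newcommand{\HH}{\mathcal H}
\newcommand{\RR}{\mathbb R}

\title{A Short Proof for Random-Order Online Independent Set\\
of Intervals and Hyperrectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The {\sc Maximum Independent Set of Hyperrectangles} problem asks for a largest
pairwise disjoint subfamily of $n$ axis-aligned hyperrectangles in $\RR^d$. Garg,
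Kar, and Khan (ESA 2024) considered the online version in which the hyperrectangles
arrive in a uniformly random order. For every constant $d$, they gave an
$O_d(n\log n)$-time algorithm that is $O((\log n)^d\log\log n)$-competitive with
probability $1-o(1)$.

We give a short, self-contained proof of their theorem. Our algorithm uses the first
half of the input to cut space into cells, each containing $\Omega(\log n)$ of the
hyperrectangles seen so far. It then selects the first hyperrectangle to arrive inside
each cell. One induction shows that there are many cells, and one union bound shows
that all of them get filled. The argument also improves the competitive ratio to
$O((\log n)^d)$ and the failure probability to $2/n$.
\end{abstract}

\section{Introduction}

Finding a maximum independent set in a geometric intersection graph means choosing as
many pairwise disjoint objects as possible from a given family. We consider families of
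axis-aligned hyperrectangles in $\RR^d$, which we call \emph{boxes} for short. Offline,
the case $d=1$ is interval scheduling and can be solved exactly. The case $d=2$ has a
constant-factor approximation~\cite{Mitchell}, and polylogarithmic approximations are
known in every fixed dimension~\cite{CC}.

In the online problem, the boxes arrive one at a time, and each must be selected or
rejected on arrival, once and for all. If an adversary chooses the order, even
randomized algorithms for intervals have competitive ratio $\Omega(n)$
(see~\cite{Gobel}). In the \emph{random-order model} (ROM), the adversary chooses only
the input $\HH$. The algorithm is told $n=|\HH|$ and then receives the boxes in a
uniformly random order; see~\cite{GS} for a survey. Let $\opt(\HH)$ be the size of a
maximum independent set. Following~\cite{GKK}, an algorithm is \emph{strongly
$c$-competitive} if on every input it selects at least $\opt(\HH)/c$ boxes with
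probability $1-o(1)$ as $n\to\infty$.

G\"obel et al.~\cite{Gobel} gave an algorithm for intervals in ROM that is
$O(1)$-competitive in expectation. Garg, Kar, and Khan~\cite{GKK} obtained
high-probability guarantees in all dimensions. Their main result, Theorem~4 for $d=1$
and Theorem~5 for $d\ge2$ in the arXiv version, is a strongly
$O((\log n)^d\log\log n)$-competitive algorithm that runs in $O_d(n\log n)$ time.

Their proof, the only one we are aware of, has several layers. A first sample is used
to rescale the axes, and the rescaled boxes are grouped by side lengths. The greedy
algorithm is analyzed once for groups of similar boxes and once for groups of thin
boxes. A second sample estimates the value of each group, and a rule that balances the
two kinds of groups decides which one to select from. Each kind also needs its own data
structure.

\subsection{Our Contributions}

We replace these layers by a single partition of space. Fix a threshold
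$D=\Theta(\log n)$. After watching half of the input, the algorithm divides $\RR^d$
into axis-aligned cells, each of which entirely contains at least $D$ of the observed
boxes. If it makes no cut, the only cell is $\RR^d$. From the second half it selects one
box inside each cell. The cells are disjoint, so the selected boxes are disjoint too.

Two facts make this work. First, a cell that contains $D$ input boxes is very unlikely
to have all of them in the first half. Only $n^{2d}$ different sets of boxes can be the
contents of a cell, so this holds for all possible cells at once. We may therefore
choose the cells by looking at the sample in any way we like.

Second, many such cells exist. We cut at the median endpoint along an axis, and either
recurse on the two sides or pass to the next axis with the boxes that meet the cut. The
median leaves \emph{exactly the same} number of boxes on its two sides. Hence either
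both sides have enough boxes to form cells, or both are small enough to ignore. This
gives the following theorem.

\begin{theorem}\label{thm:main}
For every constant $d\ge1$, there is a deterministic $O_d(n\log n)$-time algorithm for
{\sc Maximum Independent Set of $d$-dimensional Hyperrectangles} in ROM that is strongly
$O((\log n)^d)$-competitive. It achieves this ratio with probability at least $1-2/n$.
\end{theorem}

The coordinates may be arbitrary real numbers, and the algorithm only compares them.
Thus Theorem~\ref{thm:main} implies Theorems~1, 2, 4, and~5 of~\cite{GKK}. It saves a
factor $\log\log n$ over the last two, and its failure probability is inverse polynomial
where theirs is inverse polylogarithmic. The only outside result used is linear-time
selection, and only for the running time.

\subsection{Further Related Work}

The ingredients of the proof are classical. The recursion that keeps the better of the
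two sides and the middle is that of Agarwal, van Kreveld, and Suri~\cite{AKS}, who used
it for an offline $O(\log n)$-approximation for rectangles. Nielsen~\cite{Nielsen} used
median cuts to pierce boxes in higher dimensions, and Pach and Tardos~\cite{PT} studied
how many disjoint rectangles can be separated by recursive cuts. The partition is stored
as a $k$-d tree~\cite{Bentley}. Lemma~\ref{lem:sample}(a) is the standard union bound
for $\varepsilon$-nets (cf.~\cite{HW}), and Lemma~\ref{lem:sample}(b) is a Chernoff
bound under negative correlation (cf.~\cite{PS}). Letting a sample guide the later
choices is the approach of both~\cite{Gobel} and~\cite{GKK}, and the latter also bounds
the gaps between sampled endpoints by a union bound. What we add is the use of the median
recursion to produce cells holding $D$ boxes each, which makes rescaling and estimation
unnecessary.

For adversarial orders, Advani and Asudeh~\cite{AA} and De and Singh~\cite{DS} give
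competitive ratios for boxes that depend on the range of side lengths. Random-order
interval selection has also been studied with revocable decisions~\cite{BK} and, for
unit intervals, in the streaming model~\cite{ADHKN}.

\medskip\noindent\textbf{Organization of the paper.}
Section~\ref{sec:prelim} sets up notation and proves the sampling and splitting lemmas.
Section~\ref{sec:partition} constructs the cells. Section~\ref{sec:online} proves
Theorem~\ref{thm:main} and notes a consequence for other objects.
Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:prelim}

A box is a product of $d$ closed bounded intervals. Boxes may be degenerate, and
repeated copies count as different boxes. Two boxes \emph{overlap on axis $j$} if their
$j$th intervals intersect. They intersect exactly when they overlap on every axis. A
\emph{region} is a product of $d$ intervals, each of which may be open, closed,
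half-open, or unbounded. A region \emph{contains} a box if the box is a subset of it.

If $n=1$ we select the only box, so assume $n\ge2$. Let $\HH_0$ consist of the first
$\lceil n/2\rceil$ boxes to arrive and $\HH_1$ of the rest. A fixed set $U\subseteq\HH$
arrives within $s$ given positions with probability
$\binom{s}{|U|}/\binom{n}{|U|}\le(s/n)^{|U|}$. Therefore
\begin{equation}\label{eq:basic}
\pr[U\subseteq\HH_0]\le(2/3)^{|U|}
\qquad\text{and}\qquad
\pr[U\subseteq\HH_1]\le 2^{-|U|}.
\end{equation}
The next lemma is the only place where the random order is used.

\begin{lemma}[Sampling]\label{lem:sample}
Let $D\ge1$ be an integer. With probability at least $1-(n^{2d}+1)(2/3)^D$, both of the
following hold.
\begin{enumerate}[(a)]
\item Every region that contains at least $D$ boxes of $\HH$ contains a box of $\HH_1$.
\item $\opt(\HH)\le4\max\{D,\opt(\HH_0)\}$.
\end{enumerate}
\end{lemma}

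\begin{proof}
(a) Let $U\neq\emptyset$ be the set of input boxes contained in some region. The
bounding box of $U$ lies in that region, so $U$ is exactly the set of input boxes
contained in this bounding box. Each of the $2d$ coordinates of the bounding box has at
most $n$ possible values. So there are at most $n^{2d}$ such sets $U$, and they do not
depend on the arrival order. By~\eqref{eq:basic} and a union bound, (a) fails with
probability at most $n^{2d}(2/3)^D$.

(b) Fix a maximum independent set $\OPT$ of $\HH$, of size $k$. We may assume $k\ge4D$.
Let $X=|\OPT\cap\HH_1|$. By the binomial theorem,
$3^X=\sum_{U\subseteq\OPT\cap\HH_1}2^{|U|}$, so~\eqref{eq:basic} gives
\[
\mathbb E[3^X]=\sum_{U\subseteq\OPT}2^{|U|}\,\pr[U\subseteq\HH_1]\le2^k .
\]
By Markov's inequality, $\pr[X\ge3k/4]\le2^k3^{-3k/4}=(16/27)^{k/4}\le(2/3)^D$. If
$X<3k/4$, then $\opt(\HH_0)\ge k-X>k/4$.
\end{proof}

\subsection{Median Split}

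We use the fact that the $m$ smallest of $2m$ elements of a totally ordered set can be
found deterministically in $O(m)$ time~\cite{BFPRT}.

\begin{lemma}\label{lem:split}
Given a nonempty set $S$ of boxes and an axis $j$, one can find in $O(|S|)$ time a
number $h$ and a partition $S=S^-\uplus S^0\uplus S^+$ such that
\begin{itemize}
\item $|S^-|=|S^+|$;
\item the boxes of $S^-$ lie in $\{x_j\le h\}$, and those of $S^+$ lie in $\{x_j>h\}$;
\item any two boxes of $S^0$ overlap on axis $j$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $m=|S|$. Order the $2m$ endpoints on axis $j$ by value. Among equal values, put left
endpoints before right endpoints, and break any remaining ties arbitrarily. Call the
first $m$ endpoints \emph{early} and the others \emph{late}. Let $S^-$, $S^0$, and $S^+$
consist of the boxes with two, one, and no early endpoints, respectively.

Counting early and late endpoints gives $2|S^-|+|S^0|=m=2|S^+|+|S^0|$, so $|S^-|=|S^+|$.
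In $S^0$ all left endpoints are early and all right endpoints are late, so any two of
its boxes overlap on axis $j$. Finally, let $h$ be the largest right endpoint in $S^-$
(any $h$ will do if $S^-=S^+=\emptyset$). Each left endpoint in $S^+$ comes later in the
order, and by the tie rule it is strictly larger than $h$.
\end{proof}

\section{Partitioning Space into Cells}\label{sec:partition}

A \emph{cut tree} is a binary tree whose internal nodes are labeled with pairs $(j,h)$.
The edges from such a node to its two children stand for the halfspaces $\{x_j\le h\}$
and $\{x_j>h\}$. The \emph{cell} of a leaf is the intersection of the halfspaces on its
path from the root. The cells are regions, and they partition $\RR^d$. We write $|T|$
for the number of cells of $T$. The \emph{trivial} tree has the single cell $\RR^d$.

\begin{lemma}[Partition]\label{lem:partition}
Let $D\ge1$ and $\ell\ge0$ be integers, and let $S$ be a set of at most $2^\ell$ boxes.
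In $O(1+(d+\ell)|S|)$ time one can compute a cut tree $T$ of depth at most $\ell$ such
that
\begin{enumerate}[(i)]
\item $T$ is trivial, or each of its cells contains at least $D$ boxes of $S$; and
\item $\opt(S)\le(2D+\ell)^d\,|T|$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Algorithm.} We return $\Build(S,d)$, where $\Build(S,j)$ does the following.
\begin{enumerate}
\item If $j=0$ or $S=\emptyset$, return the trivial tree.
\item Split $S$ along axis $j$ by Lemma~\ref{lem:split}, and let
      $T^0:=\Build(S^0,j-1)$.
\item If $|S^-|=|S^+|<D$, return $T^0$.
\item Otherwise, join $T^-:=\Build(S^-,j)$ and $T^+:=\Build(S^+,j)$ under a root labeled
      $(j,h)$. Return this tree if it has more cells than $T^0$, and return $T^0$ if not.
\end{enumerate}

\medskip\noindent\textbf{Analysis.}
We prove the following statement by induction on $\ell+j$. The lemma is the case $j=d$.
\begin{quote}
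Suppose that $|S|\le2^\ell$ and that any two boxes of $S$ overlap on every axis $i>j$.
Then $T=\Build(S,j)$ has depth at most $\ell$, satisfies (i), and satisfies
$\opt(S)\le q^j|T|$, where $q:=2D+\ell$.
\end{quote}
If the call ends in Step~1, then any two boxes of $S$ intersect. So $\opt(S)\le1$ and
the statement holds. Otherwise, the induction hypothesis applies to $S^0$ with
parameters $(\ell,j-1)$. If Step~4 is reached, then $1\le|S^\pm|\le|S|/2$, so it also
applies to $S^-$ and $S^+$ with parameters $(\ell-1,j)$. The depth bound follows.

The tree $T^0$ satisfies (i) because $S^0\subseteq S$. In Step~4, each cell of $T^-$
contains at least $D$ boxes of $S^-$. This is true even if $T^-$ is trivial, since
$|S^-|\ge D$. These boxes lie in $\{x_j\le h\}$, so they lie in the corresponding cell
of the joined tree. The same holds for $T^+$, and so the joined tree satisfies (i).

It remains to bound $\opt(S)\le\opt(S^-)+\opt(S^+)+\opt(S^0)$. Since $|T|\ge|T^0|$, we
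have $\opt(S^0)\le q^{j-1}|T|$. For the two sides we have
\[
\opt(S^-)+\opt(S^+)\le
\begin{cases}
2(D-1) & \text{if the call ends in Step 3,}\\
(q-1)^j\,(|T^-|+|T^+|) & \text{if the call ends in Step 4.}
\end{cases}
\]
The first bound is at most $q-1$, and in the second $|T^-|+|T^+|\le|T|$. So both are at
most $(q-1)\,q^{j-1}|T|$. Adding the bound for $S^0$ gives $\opt(S)\le q^j|T|$.

\medskip\noindent\textbf{Running time.}
We store each tree with its number of cells. Apart from its recursive calls, a call on a
nonempty set $S$ then takes $O(|S|)$ time, which also pays for any calls it makes on
empty sets. The calls that involve a given box form a chain, and each step of the chain
either decreases $j$ or at least halves the set. So each box is involved in at most
$d+\ell+1$ calls.
\end{proof}

\section{Online Algorithm for Intervals and Hyperrectangles}\label{sec:online}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
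Let $D:=\lceil(2d+1)\log_{3/2}n\rceil$ and $\ell:=\lceil\log_2n\rceil$.

\medskip\noindent\textbf{Algorithm.}
\begin{itemize}
\item \textbf{Observation phase.} Reject the boxes of $\HH_0$. Then apply
Lemma~\ref{lem:partition} to $S=\HH_0$ to obtain a cut tree $T$.
\item \textbf{Action phase.} Select an arriving box if and only if it is contained in a
cell of $T$ from which nothing has been selected yet.
\end{itemize}

\medskip\noindent\textbf{Analysis.}
The selected boxes lie in different cells, so they are pairwise disjoint. With
probability at least $1-(n^{2d}+1)\,n^{-2d-1}\ge1-2/n$, both conclusions of
Lemma~\ref{lem:sample} hold. Assume that they do.

Every cell of $T$ contains a box of $\HH_1$. If $T$ is trivial, this is because
$\HH_1\neq\emptyset$. Otherwise it follows from Lemma~\ref{lem:partition}(i) and
Lemma~\ref{lem:sample}(a). Hence the algorithm selects exactly $|T|$ boxes. By
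Lemma~\ref{lem:sample}(b) and Lemma~\ref{lem:partition}(ii),
\[
\opt(\HH)\le4\max\{D,\opt(\HH_0)\}\le4(2D+\ell)^d\,|T|=O((\log n)^d)\cdot|T|.
\]

\noindent\textbf{Running time.}
Building $T$ takes $O(n(d+\log n))$ time. To process a box in the action phase, walk
down from the root, always following the halfspace that contains the box. Reject the box
if neither halfspace does. On reaching a leaf, check and set a bit recording whether its
cell has been used. This takes $O(\log n)$ time per box, as $T$ has depth at most $\ell$.
\end{proof}

\subsection{Extension to Fat Objects}

This subsection is not needed for Theorem~\ref{thm:main}. In~\cite{GKK}, an object $F$
is called \emph{$\sigma$-rectangular} if there are boxes
$\In(F)\subseteq F\subseteq\Out(F)$ such that each side of $\In(F)$ is at least
$1/\sigma$ times the corresponding side of $\Out(F)$. Their volume argument for such
objects combines with our algorithm as follows.

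\begin{corollary}
Let $d\ge1$ be a constant and $K\ge2$. Consider $\sigma$-rectangular objects $F$, each
given with a box $\Out(F)$ whose side lengths lie in $[1,K]$. There is a strongly
$O((\sigma\log K\log n)^d)$-competitive $O_d(n\log n)$-time algorithm for maximum
independent set of these objects in ROM.
\end{corollary}

\begin{proof}
Run the algorithm of Theorem~\ref{thm:main} on the outer boxes. It suffices to show that
among any $k$ disjoint objects, at least $k/(6\sigma(1+\log_2K))^d$ have disjoint outer
boxes. Round each side length of the outer boxes down to a power of two, and group the
objects by the result. There are at most $(1+\log_2K)^d$ groups. Take the largest, and
scale the axes so that its outer boxes have sides in $[1,2)$. The objects of the group
whose outer boxes meet a given one lie in a cube of side $6$, and their inner boxes are
disjoint and have volume at least $\sigma^{-d}$. So there are at most $(6\sigma)^d$ of
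them, including the given object. Choosing disjoint outer boxes greedily therefore keeps
at least a $(6\sigma)^{-d}$ fraction of the group.
\end{proof}

For $K\ge n$ the ratio is $(\sigma\log K)^{O(d)}$, as in Theorem~3 of~\cite{GKK},
although their argument gives a smaller power of the logarithm for these objects.

\section{Conclusion}\label{sec:conclusion}

A median recursion and a union bound suffice for a strongly $O((\log n)^d)$-competitive
algorithm for boxes in ROM. The proof uses only that the first half of the input is a
uniformly random subset, so an adversary may order the second half. For any constant
$\gamma\ge1$, taking $D=\lceil(2d+\gamma)\log_{3/2}n\rceil$ lowers the failure
probability to $2n^{-\gamma}$ at the cost of a constant factor in the ratio. We do not
know the best possible ratio for $d\ge2$.

\end{document}
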